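\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\s}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}

\title{On the measure theoretic dual of universally Baire sets and the size of the test spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elekes and P\'alfy asked what the measure theoretic dual of universal Baireness is, and whether the dual notion could coincide with universal Baireness itself. Countably additive measures cannot provide the answer, since they only lead to the universally measurable sets.

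We show in $ZFC$ that finitely additive ones do. A subset of a Polish space is universally Baire if and only if all its Borel preimages are measurable for every finitely additive stochastic process in the sense of Dubins and Savage. It is enough to use independent repetitions of an invariant mean on an abelian group. With finite groups in place of arbitrary ones, the same condition defines universal measurability. Universal Baireness is also equivalent to a Ramsey property for trees that branch into an ultrafilter.

The correspondence holds level by level: the number of states of the process matches the density character of the domain.

Finally, we determine how many states are needed. Countably many never suffice. The statement that $\aleph_1$ states suffice, and the statement that $\omega_1^\omega$ is a sufficient domain for universal Baireness, are both equiconsistent with a $\Sigma_2$-reflecting cardinal.
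\end{abstract}

\tableofcontents

\section{Introduction}

Elekes and P\'alfy \cite{EP} have recently organized the many definitions of a universally Baire set according to the domains they allow. Following them, for a class $\mathcal F$ of topological spaces we call a subset $A$ of a Polish space $X$ \emph{$\mathcal F$-universally Baire} if $f^{-1}(A)$ has the property of Baire for all $Y\in\mathcal F$ and all continuous $f\colon Y\to X$. When $\mathcal F$ consists of all spaces we simply say \emph{universally Baire}. This is the notion of Christensen \cite{Chr} and of Feng, Magidor and Woodin \cite{FMW}, the one that is tied to forcing, generic absoluteness and large cardinals.

One conclusion of \cite{EP} is that universal measurability corresponds to the weaker notion given by Polish domains. The standard notion is thus left without a partner on the side of measure. Question 14.10 of \cite{EP} asks for such a partner, and it comes with two further questions. Would the resulting sets have the property of Baire? Could they be exactly the universally Baire sets? It is also shown there that larger domains do not help as long as the measures are countably additive.

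We give an answer for which both further questions come out positively. It keeps the form of the definition of universal measurability and drops countable additivity.

A \emph{charge} on a nonempty set $S$ is a finitely additive probability measure defined on all subsets of $S$. A \emph{strategy} with set of \emph{states} $S$ is a family $\sigma=(\sigma_p)_{p\in S^{<\omega}}$ of charges on $S$. Here $\sigma_p$ is the distribution of the next state after the history $p$. By the work of Dubins and Savage \cite{DS} and Purves and Sudderth \cite{PS}, $\sigma$ determines a measure on $S^\omega$. A set is \emph{$\sigma$-measurable} if its inner and outer measures agree; the definitions are recalled in Section~\ref{s:prelim}.

Two kinds of strategies will be important. We call $\sigma$ \emph{two-valued} if every $\sigma_p$ is given by an ultrafilter. We call $\sigma$ a \emph{fair lottery} if $S$ is an abelian group and all the $\sigma_p$ are equal to one translation invariant charge, that is, to one invariant mean.

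\begin{definition}\label{d:um}
Let $\mathcal S$ be a class of strategies. A subset $A$ of a Polish space $X$ is \emph{universally measurable for $\mathcal S$} if $g^{-1}(A)$ is $\sigma$-measurable whenever $\sigma\in\mathcal S$ has set of states $S$ and $g\colon S^\omega\to X$ is Borel.
\end{definition}

The fair lottery on a nontrivial finite group $G$ is the Haar measure of $G^\omega$. For finite groups, Definition~\ref{d:um} therefore gives exactly the universally measurable sets \cite[434D]{Fr}.

We also need a combinatorial notion. If $\U$ is an ultrafilter on $S$, a nonempty tree $T\s S^{<\omega}$ is \emph{$\U$-branching} if $\{s : p\cat s\in T\}\in\U$ for every $p\in T$.

\begin{definition}
A set $A\s X$ is \emph{$\kappa$-ultrafilter-Ramsey} if for every ultrafilter $\U$ on a set $S$ with $|S|\le\kappa$ and every continuous $g\colon S^\omega\to X$ there is a $\U$-branching tree $T$ such that $g([T])$ is contained in $A$ or is disjoint from $A$.
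\end{definition}

The main result is the following.

\begin{theorem}\label{t:main}
For a subset of a Polish space the following are equivalent:
\begin{center}
\fbox{\begin{tabular}{c}
universally Baire\\ $\Updownarrow$\\
universally measurable for all strategies\\ $\Updownarrow$\\
universally measurable for all fair lotteries\\ $\Updownarrow$\\
universally measurable for all two-valued strategies\\ $\Updownarrow$\\
$\kappa$-ultrafilter-Ramsey for every $\kappa$
\end{tabular}}
\end{center}
The same holds if only continuous maps are used in Definition~\ref{d:um}.
\end{theorem}

We derive it from a more precise statement, in which the number of states is bounded.

\begin{theorem}\label{t:levels}
Let $\kappa$ be an infinite cardinal and let $G$ be any abelian group of cardinality $\kappa$. For a subset $A$ of a Polish space $X$ we have:
\begin{center}
\fbox{\begin{tabular}{c}
\textup{(1)} universally measurable for strategies with at most $\kappa$ states\\ $\Updownarrow$\\
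\textup{(2)} universally measurable for the fair lotteries on $G$
\end{tabular}}

\smallskip
$\Big\Downarrow$
\smallskip

\fbox{\begin{tabular}{c}
\textup{(3)} universally measurable for two-valued strategies\\ with at most $\kappa$ states\\ $\Updownarrow$\\
\textup{(4)} $\kappa$-ultrafilter-Ramsey\\ $\Updownarrow$\\
\textup{(5)} $f^{-1}(A)$ has the property of Baire for every space $Y$\\ of density at most $\kappa$ and every Borel $f\colon Y\to X$
\end{tabular}}
\end{center}
If $\kappa^{\aleph_0}=\kappa$, then all five are equivalent. Under the Continuum Hypothesis the two frames differ for $\kappa=\aleph_0$.
\end{theorem}

Since a Polish space has only set many subsets, some fixed number of states already characterizes universal Baireness. Our last theorem says how small this number can be. A cardinal $\kappa$ is \emph{$\Sigma_2$-reflecting} if it is inaccessible and $V_\kappa\prec_{\Sigma_2}V$. In consistency strength this is weaker than a Mahlo cardinal.

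\begin{theorem}\label{t:strength}
There is a subset of the Cantor space that is universally measurable for all strategies with countably many states, but is not universally Baire. The following statements are equiconsistent over $ZFC$.
\begin{enumerate}
\item[\textup{(a)}] There is a $\Sigma_2$-reflecting cardinal.
\item[\textup{(b)}] Every $\{\omega_1^\omega\}$-universally Baire set is universally Baire.
\item[\textup{(c)}] Every set that is universally measurable for strategies with at most $\aleph_1$ states is universally Baire.
\end{enumerate}
\end{theorem}

Section~\ref{s:earlier} describes earlier work. In Section~\ref{s:density} we attach a density topology to every strategy. Theorems~\ref{t:levels}, \ref{t:main} and \ref{t:strength} are proved in Sections~\ref{s:levels}, \ref{s:main} and \ref{s:strength}, respectively. We close with some remarks and open problems.

\section{Notations and preliminaries}\label{s:prelim}

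The letter $X$ always denotes a Polish space. For other spaces no separation axioms are assumed. The \emph{density} of a space is the least cardinality of a dense subset. Its \emph{cellularity} is the supremum of the cardinalities of families of pairwise disjoint open sets.

A set $S$ carries the discrete topology and $S^\omega$ the product topology. Elements of $S^{<\omega}$ are called \emph{nodes}. We write $|p|$ for the length of a node $p$, $[p]$ for the set of its infinite extensions, and $[T]$ for the set of infinite branches of a tree $T$.

The following facts can be found in \cite[Section 8]{Ke}.

\begin{fact}\label{f:cat}
Let $Y$ be a nonempty topological space and $B\s Y$.
\begin{enumerate}
\item[\textup{(i)}] In the Banach--Mazur game, players I and II alternately choose nonempty open sets, each inside the previous one, and II wins if the intersection is contained in $B$. Player II can force a win if and only if $B$ is comeager.
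\item[\textup{(ii)}] $B$ has the property of Baire if and only if every nonempty open set contains a nonempty open set in which $B$ is meager or comeager.
\item[\textup{(iii)}] Every Borel map $Y\to X$ has a continuous restriction to a comeager set.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Corollary 2.1]{FMW}, \cite[Sections 4 and 6]{EP}}]\label{f:ub}
A set $A\s X$ is universally Baire if and only if it is $\{\lambda^\omega\}$-universally Baire for every infinite cardinal $\lambda$, if and only if all its preimages under Borel maps from arbitrary spaces have the property of Baire. Borel preimages of universally Baire sets between Polish spaces are universally Baire.

A set $A\s\omega^\omega$ is universally Baire if and only if for every forcing notion $\mathbb P$ there are trees projecting to $A$ and to $\omega^\omega\setminus A$, such that $\mathbb P$ forces that their projections cover $\omega^\omega$.
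\end{fact}

Now let $\sigma$ be a strategy with set of states $S$. Every bounded real function on $S$ can be integrated against a charge. A \emph{supermartingale} is a function $M\colon S^{<\omega}\to[0,\infty)$ that is bounded on each level and satisfies
\[
M(p)\ge\int M(p\cat s)\,d\sigma_p(s)\qquad\text{for every node } p.
\]
It is a \emph{martingale} if equality always holds.

If $K\s S^\omega$ is clopen, then the nodes $p$ for which $[p]$ meets both $K$ and $K^c$ form a well-founded tree. Hence there is a unique martingale $m_K$ such that $m_K(p)=1$ when $[p]\s K$ and $m_K(p)=0$ when $[p]\s K^c$. Induction on such trees shows that $K\mapsto m_K(p)$ is a finitely additive probability measure on the clopen sets, concentrated on $[p]$. For open $O$ and arbitrary $B$ put
\[
m_O(p)=\sup\{m_K(p) : K\s O\text{ clopen}\},\qquad
u_B(p)=\inf\{m_O(p) : O\supseteq B\text{ open}\}.
\]
Thus $u_B(p)$ is the outer probability of $B$ given the history $p$. It is monotone in $B$ and depends only on $B\cap[p]$. Note that $m_O$ is eventually equal to $1$ along every $x\in O$. If $\sigma$ is two-valued, all these functions take only the values $0$ and $1$.

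The set $B$ is \emph{$\sigma$-measurable} if $u_B(\emptyset)+u_{B^c}(\emptyset)=1$. This says that $B$ can be squeezed between a closed and an open set of nearly equal measure, as in \cite{PS}. For finite $S$ it is the usual notion of measurability.

\section{A brief overview of earlier work}\label{s:earlier}

Strategies were introduced by Dubins and Savage \cite{DS} as the basis of their theory of gambling. Purves and Sudderth \cite{PS} proved that Borel sets are measurable for every strategy, and they extended classical limit theorems to this setting. Theorem~\ref{t:main} determines how far their measurability theorem extends. Our Lemma~\ref{l:ville} is a form of Ville's inequality. Lemma~\ref{l:levy} is a L\'evy zero-one law for arbitrary sets; such a law was proved in game-theoretic probability by Shafer, Vovk and Takemura \cite{SVT}. We include proofs of both.

Feng, Magidor and Woodin \cite{FMW} showed that universally Baire sets are Lebesgue measurable and Ramsey. The underlying idea is to find a topology in which the regularity property in question becomes the property of Baire. The classical density topology \cite{Ox} and the ultrafilter topologies of Louveau \cite{Lo} are the models for Section~\ref{s:density}.

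For the converse we use ultrafilters with no nowhere dense members. B{\l}aszczyk and Shelah \cite{BS} used these to study when a $\sigma$-centered forcing adds a Cohen real. Building invariant means from disjoint translates of F{\o}lner sets is also a known device, see Chou \cite{Ch}. To our knowledge, the equivalences with universal Baireness in Theorems~\ref{t:main} and \ref{t:levels} are new.

The comparison of the domains $\lambda^\omega$ for different $\lambda$ goes back to \cite{FMW}. Todorcevic and Zoble \cite{TZ} studied reflection principles for the property of Baire that follow from the generic supercompactness of $\omega_2$. Reflection of this kind makes $\omega_1^\omega$ a sufficient domain. The consistency of (b) from a supercompact cardinal should therefore be credited to them, together with the interplay of the Banach--Mazur game and countably closed forcing. Our contribution in Theorem~\ref{t:strength} is the exact strength.

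The example for countably many states is folklore. Our lower bound uses a function that dominates the order types of countable elementary submodels. Schindler and Wilson \cite{SW} used such functions to produce thin universally Baire sets. $\Sigma_2$-reflecting cardinals already appear in \cite[Theorem 3.3]{FMW}, as the strength of the statement that all $\mathbf\Delta^1_2$ sets are universally Baire.

\section{The density topology of a strategy}\label{s:density}

Fix a strategy $\sigma$ with set of states $S$. Call $B\s S^\omega$
\begin{itemize}
\item \emph{negligible} if $u_B(p)=0$ for every node $p$;
\item \emph{everywhere measurable} if $u_B(p)+u_{B^c}(p)=1$ for every node $p$;
\item \emph{$\sigma$-open} if $u_{B^c}(x|n)\to0$ for every $x\in B$.
\end{itemize}

\begin{theorem}\label{t:density}
The $\sigma$-open sets form a topology $\tau_\sigma$ that refines the product topology and has cellularity at most $|S|+\aleph_0$. In this topology a set is meager if and only if it is negligible, and such sets are closed and nowhere dense. A set has the property of Baire in $\tau_\sigma$ if and only if it is everywhere measurable.
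\end{theorem}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{l:mart}
The functions $m_O$ and $u_B$ are martingales.
\end{lemma}

\begin{proof}
Fix $p$ and $\eps>0$. For clopen $K\s O$ we have $m_K(p)\le\int m_O(p\cat s)\,d\sigma_p$, so the same bound holds for $m_O(p)$. For each $s$ choose a clopen $K_s\s O\cap[p\cat s]$ with $m_{K_s}(p\cat s)>m_O(p\cat s)-\eps$. The union of the sets $K_s$ is clopen, and it witnesses $m_O(p)\ge\int m_O(p\cat s)\,d\sigma_p-\eps$. So $m_O$ is a martingale.

It follows that $u_B(p)\ge\int u_B(p\cat s)\,d\sigma_p$. For each $s$ choose an open $O_s\supseteq B$ with $m_{O_s}(p\cat s)<u_B(p\cat s)+\eps$. The open set $[p]^c\cup\bigcup_s(O_s\cap[p\cat s])$ contains $B$, and it witnesses $u_B(p)\le\int u_B(p\cat s)\,d\sigma_p+\eps$.
\end{proof}

\begin{lemma}\label{l:ville}
Let $M$ be a supermartingale and $p$ a node. Suppose that for every $x\in B\cap[p]$ there is $n\ge|p|$ with $M(x|n)\ge1$. Then $u_B(p)\le M(p)$. Consequently, for all sets $B$ and $C$,
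\begin{equation}\label{e:sub}
u_{B\cup C}\le u_B+u_C\qquad\text{and}\qquad u_B+u_{B^c}\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $O$ consist of those $x$ for which either $x\notin[p]$, or $M(x|n)\ge1$ for some $n\ge|p|$. This is an open superset of $B$, so it suffices to show that $m_K(p)\le M(p)$ for every clopen $K\s O$.

Let $W$ be the set of nodes $q\supseteq p$ such that $[q]$ meets $K$ and $M(r)<1$ whenever $p\s r\s q$. An infinite branch through $W$ would lie in $K\setminus O$, so $W$ is well-founded. Suppose that $q\notin W$, and that $q$ is either $p$ or an immediate successor of a node in $W$. Then $m_K(q)=0$ or $M(q)\ge1$, so $m_K(q)\le M(q)$. By induction on $W$ the same inequality holds throughout $W$. In particular it holds at $p$.

For the first inequality of \eqref{e:sub}, apply this to $m_O+m_{O'}$, where $O\supseteq B$ and $O'\supseteq C$ are open. The second is the case $C=B^c$.
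\end{proof}

The outer measure need not be countably subadditive: all the sets $[\langle s\rangle]$ may have measure zero. This is why negligibility is required at every node.

\begin{lemma}\label{l:ideal}
A countable union of negligible sets is negligible.
\end{lemma}

\begin{proof}
Let $N_0,N_1,\dots$ be negligible, let $p$ be a node of length $k$, and let $\eps>0$. Working separately in each $[q]$, choose an open $O_n\supseteq N_n$ such that $m_{O_n}(q)<\eps2^{-n}$ for all $q$ of length $k+n$. Put
\[
M_n(q)=\begin{cases}\eps2^{-n}&\text{if }|q|<k+n,\\ m_{O_n}(q)&\text{otherwise.}\end{cases}
\]
Each $M_n$ is a supermartingale. Below any given level all but finitely many $M_n$ are constant, so $M=\sum_nM_n$ is a supermartingale as well. It is eventually at least $1$ along every point of $\bigcup_nN_n$, and $M(p)\le2\eps$. Now apply Lemma~\ref{l:ville}.
\end{proof}

\begin{lemma}\label{l:paste}
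Let $R$ be a set of pairwise incomparable extensions of a node $q$, and let $O=\bigcup_{r\in R}[r]$. If $E\cap[q]\s O$, $b\ge0$, and $u_E(r)\le b$ for all $r\in R$, then $u_E(q)\le b\cdot m_O(q)$.
\end{lemma}

\begin{proof}
Let $\eps>0$. For $r\in R$ choose an open $O_r\supseteq E$ with $m_{O_r}(r)<b+\eps$. Put $M(t)=m_{O_r}(t)$ if $t$ extends some $r\in R$, and $M(t)=(b+\eps)m_O(t)$ otherwise. For $r\in R$ we have $m_O(r)=1$, hence $M(r)\le(b+\eps)m_O(r)$. It follows that $M$ is a supermartingale and that $M(q)\le(b+\eps)m_O(q)$. Since $M$ is eventually $1$ along every point of $E\cap[q]$, Lemma~\ref{l:ville} applies.
\end{proof}

\begin{lemma}\label{l:levy}
For every $B\s S^\omega$ the set $\{x\in B : u_B(x|n)\not\to1\}$ is negligible.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ideal} it suffices to fix $c\in(0,1)$ and to prove that
\[
E=\{x\in B : u_B(x|n)<c\text{ for infinitely many }n\}
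\]
is negligible. Let $a=\sup_pu_E(p)$.

Suppose that $u_B(q)<c$, and choose an open $O\supseteq B$ with $m_O(q)<c$. Lemma~\ref{l:paste}, applied to the minimal nodes $r\supseteq q$ with $[r]\s O$, gives $u_E(q)\le ac$.

Now let $p$ be arbitrary. Every point of $E\cap[p]$ extends a minimal node $q\supseteq p$ with $u_B(q)<c$. A second application of Lemma~\ref{l:paste} gives $u_E(p)\le ac$. Thus $a\le ac$, and $a=0$.
\end{proof}

\subsection{Measurability as the property of Baire}

\begin{proof}[Proof of Theorem~\ref{t:density}]
The $\sigma$-open sets are closed under arbitrary unions by monotonicity, and under finite intersections by \eqref{e:sub}. They include every $[p]$. For each nonempty $\sigma$-open $U$ there is a node $p$ with $u_{U^c}(p)<1/2$. By \eqref{e:sub}, two disjoint sets cannot have the same such node. This gives the bound on the cellularity.

\emph{Every $\sigma$-open set $U$ is everywhere measurable.} The martingale $1-u_{U^c}$ tends to $1$ along every point of $U$. So Lemma~\ref{l:ville} gives $u_U\le(1-u_{U^c})/c$ for each $c\in(0,1)$. Together with \eqref{e:sub} this yields $u_U+u_{U^c}=1$. In particular, a nonempty $\sigma$-open set is not negligible.

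\emph{Every everywhere measurable set $B$ has a $\sigma$-open subset $B^\circ$ such that $B\setminus B^\circ$ is negligible.} Let $B^\circ=\{x\in B : u_B(x|n)\to1\}$. The difference is negligible by Lemma~\ref{l:levy}. Hence $u_{(B^\circ)^c}=u_{B^c}=1-u_B$, which tends to $0$ along every point of $B^\circ$.

If $N$ is negligible, then $N^c$ is $\sigma$-open by definition, and $N$ has empty interior. So $N$ is closed and nowhere dense. Conversely, if $N$ is closed and nowhere dense, then it is everywhere measurable and $N^\circ=\emptyset$, so $N$ is negligible. By Lemma~\ref{l:ideal} the meager sets are exactly the negligible ones.

Finally, changing $B$ by a negligible set changes neither $u_B$ nor $u_{B^c}$. The last assertion now follows from the two statements in italics.
\end{proof}

\section{Strategies with a bounded number of states}\label{s:levels}

In this section we prove Theorem~\ref{t:levels}. The implications $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$ are trivial.

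\subsection{Fair lotteries simulate every strategy}

\begin{lemma}\label{l:mean}
Let $S$ and $I$ be nonempty sets of cardinality at most $\kappa=|G|$, and let $\sigma_i$ be a charge on $S$ for each $i\in I$. Then there are an invariant mean $\gamma$ on $G$ and surjections $\pi_i\colon G\to S$ such that the image of $\gamma$ under $\pi_i$ is $\sigma_i$.
\end{lemma}

\begin{proof}
Recall that the charges on a set form a compact space under pointwise convergence. Let $P$ be the set of finite partial functions from $I$ to $S$. Define $e_i\colon P\to S$ by $e_i(t)=t(i)$, using a fixed element of $S$ when $t(i)$ is undefined. For finite $J\s I$, iterated integration gives a charge on $S^J\s P$ whose image under $e_i$ is $\sigma_i$ for all $i\in J$. Let $\nu$ be a cluster point of these charges as $J$ increases. Its image under $e_i$ is $\sigma_i$ for all $i\in I$.

List the pairs $(t,F)$, with $t\in P$ and $F\s G$ finite, in order type $\kappa$. Recursively assign to each pair a translate of $F$ that is disjoint from the translates assigned earlier. This is possible because fewer than $\kappa$ elements have been used. We obtain a map $\phi\colon G\to P$ such that each fibre $\phi^{-1}(t)$ contains a translate of every finite subset of $G$.

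An abelian group has a F{\o}lner net, and translating its members gives a F{\o}lner net inside $\phi^{-1}(t)$. A cluster point of the corresponding uniform distributions is an invariant mean $\gamma_t$ concentrated on $\phi^{-1}(t)$. Put $\gamma(E)=\int\gamma_t(E)\,d\nu(t)$. This is an invariant mean whose image under $\phi$ is $\nu$, so the maps $\pi_i=e_i\circ\phi$ work.
\end{proof}

\begin{claim}\label{c:factor}
$(2)\Rightarrow(1)$.
\end{claim}

\begin{proof}
Let $\sigma$ be a strategy with set of states $S$, where $|S|\le\kappa$. Apply Lemma~\ref{l:mean} to the charges $\sigma_p$, $p\in S^{<\omega}$, and consider the fair lottery given by $\gamma$. Define a continuous map $\Phi\colon G^\omega\to S^\omega$ recursively by
\[
\Phi(z)(n)=\pi_{\Phi(z)|n}(z(n)).
\]
We show that for every $B\s S^\omega$,
\begin{equation}\label{e:factor}
u_B(\emptyset)\le u_{\Phi^{-1}(B)}(\emptyset),
\end{equation}
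where the left side refers to $\sigma$ and the right side to the lottery.

Let $O\supseteq\Phi^{-1}(B)$ be open and $\eps>0$. We lift each $p\in S^{<\omega}$ to some $\hat p\in G^{<\omega}$, starting with $\hat\emptyset=\emptyset$. Given $\hat p$ and $s$, let $\widehat{p\cat s}=\hat p\cat t$, where $t\in\pi_p^{-1}(s)$ brings $m_O(\hat p\cat t)$ within $\eps2^{-|p|-1}$ of its infimum over $\pi_p^{-1}(s)$. Put $M(p)=m_O(\hat p)+\eps2^{-|p|}$. Then
\[
\int M(p\cat s)\,d\sigma_p(s)=\int M(p\cat\pi_p(t))\,d\gamma(t)
\le\int m_O(\hat p\cat t)\,d\gamma(t)+\eps2^{-|p|}=M(p).
\]
So $M$ is a supermartingale for $\sigma$. If $x\in B$, then $z=\bigcup_n\widehat{x|n}$ satisfies $\Phi(z)=x$. Hence $z\in O$, and $M$ is eventually at least $1$ along $x$. Lemma~\ref{l:ville} gives $u_B(\emptyset)\le m_O(\emptyset)+\eps$, which proves \eqref{e:factor}.

Apply \eqref{e:factor} to $B$ and $B^c$, and use \eqref{e:sub}. We see that $B$ is $\sigma$-measurable whenever $\Phi^{-1}(B)$ is measurable for the lottery. For $B=g^{-1}(A)$ the latter holds by (2), applied to $g\circ\Phi$.
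\end{proof}

\subsection{From category to measure}

\begin{claim}\label{c:cat-meas}
$(5)\Rightarrow(3)$. If $\kappa^{\aleph_0}=\kappa$, then $(5)\Rightarrow(1)$.
\end{claim}

\begin{proof}
Let $\sigma$ have set of states $S$ with $|S|\le\kappa$, and let $g\colon S^\omega\to X$ be Borel. By Theorem~\ref{t:density} it is enough to show that $g^{-1}(A)$ has the property of Baire in $\tau_\sigma$. If $\kappa^{\aleph_0}=\kappa$, then this space has at most $\kappa$ points, and (5) applies directly.

Suppose instead that $\sigma$ is two-valued. Let $Y=S^\omega\cup S^{<\omega}$. For $\sigma$-open $U$ and $k\in\omega$ put
\[
U_{(k)}=U\cup\{p\in S^{<\omega} : |p|\ge k,\ u_{U^c}(p)=0\}.
\]
By \eqref{e:sub} we have $U_{(k)}\cap V_{(l)}=(U\cap V)_{(\max(k,l))}$. So these sets form a base of a topology on $Y$, and this topology induces $\tau_\sigma$ on $S^\omega$.

If $U_{(k)}$ is nonempty, then so is $U$. Since $u_{U^c}$ is two-valued and tends to $0$ along the points of $U$, the set $U_{(k)}$ also contains a node. Thus $S^{<\omega}$ is dense in $Y$, and $S^\omega=\bigcap_k(S^\omega)_{(k)}$ is a dense $G_\delta$ set.

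Extend $g$ by a constant to a Borel map on $Y$. By (5) the preimage of $A$ has the property of Baire in $Y$. Therefore its trace on the dense subspace $S^\omega$ has the property of Baire there.
\end{proof}

\subsection{From measure to category}

\begin{claim}\label{c:tree}
$(3)\Rightarrow(4)$.
\end{claim}

\begin{proof}
Given $\U$ and a continuous $g$, let every $\sigma_p$ be the charge given by $\U$. By (3), one of the sets $g^{-1}(A)$ and $g^{-1}(A^c)$ has outer measure at most $1/2$. So it is contained in an open set $O$ with $m_O(\emptyset)<1$. Let $T$ consist of those $p$ for which $m_O(q)<1$ for all $q\s p$. Since $m_O$ is a martingale, $T$ is $\U$-branching. No branch of $T$ lies in $O$.
\end{proof}

The next claim is the heart of the converse. We let a point walk through a dense subset of $Y$, each step being chosen by an ultrafilter that converges to the current point. A homogeneous tree of walks then shows player II how to win a Banach--Mazur game.

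\begin{claim}\label{c:meas-cat}
$(4)\Rightarrow(5)$.
\end{claim}

\begin{proof}
Let $Y$ have density at most $\kappa$, and let $f\colon Y\to X$ be Borel. Let $Z\s Y$ be a comeager set on which $f$ is continuous. By Fact~\ref{f:cat}(ii) we must find, inside a given nonempty open set, a nonempty open set in which $f^{-1}(A)$ is meager or comeager. If $Z$ is not dense in the given set, then that set has a nonempty meager open subset and we are done. Otherwise we pass to the given set, which also has density at most $\kappa$. So we may assume that $Z$ is dense in $Y$, and it suffices to find one suitable open set.

Fix a dense set $D\s Y$ with $|D|\le\kappa$, and a complete metric on $X$ bounded by $1$. Let $\A_0=\{Y\}$. Let $\A_{n+1}$ be a maximal disjoint family of nonempty open sets $a$ such that $a$ is contained in a member of $\A_n$ and $f(a\cap Z)$ has diameter at most $2^{-n-1}$. Each $\bigcup\A_n$ is dense in $Y$.

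\medskip\noindent\emph{The ultrafilters.}
For $d\in D$ consider the sets $(D\cap O)\setminus N$, where $O$ is an open neighbourhood of $d$ and $N$ is nowhere dense in $Y$. They are nonempty and closed under finite intersections. Extend them to an ultrafilter $\U_d$ on $D$. No member of $\U_d$ is nowhere dense, so:
\begin{equation}\label{e:dense}
\begin{gathered}
\text{if $E\in\U_d$ and $O$ is an open neighbourhood of $d$,}\\
\text{then $E$ is dense in some nonempty open subset of $O$.}
\end{gathered}
\end{equation}
Let $S$ be the set of finite partial functions from $D$ to $D$, so that $|S|\le\kappa$. Put $\pi_d(s)=s(d)$ if this is defined, and $\pi_d(s)=d$ otherwise. The sets $\pi_d^{-1}(E)$, for $d\in D$ and $E\in\U_d$, have the finite intersection property. Extend them to an ultrafilter $\U$ on $S$. Then $E\in\U_d$ if and only if $\pi_d^{-1}(E)\in\U$.

\medskip\noindent\emph{The walk.}
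For $p\in S^{<\omega}$ we define $a(p)\in\A_{|p|}$ and $d(p)\in D\cap a(p)$. Let $a(\emptyset)=Y$ and let $d(\emptyset)$ be arbitrary. Call $s$ \emph{regular at $p$} if
\[
\pi_{d(p)}(s)\in a(p)\cap\bigcup\A_{|p|+1}.
\]
The set of such $s$ belongs to $\U$. For regular $s$ let $d(p\cat s)=\pi_{d(p)}(s)$, and let $a(p\cat s)$ be the member of $\A_{|p|+1}$ containing this point. For the other $s$ choose any $a(p\cat s)\in\A_{|p|+1}$ inside $a(p)$, and any $d(p\cat s)\in D\cap a(p\cat s)$. In both cases $a(p\cat s)\s a(p)$.

For $x\in S^\omega$ let $g(x)$ be the unique point of $\bigcap_n\overline{f(a(x|n)\cap Z)}$. The map $g\colon S^\omega\to X$ is continuous. Let $T$ be a $\U$-branching tree given by (4). By symmetry we may assume that $g([T])\s A$. For $p\in T$ put
\[
E_p=\{d(p\cat s) : p\cat s\in T\}.
\]
The set $\pi_{d(p)}^{-1}(E_p)$ contains every $s$ that is regular at $p$ and satisfies $p\cat s\in T$. Hence $E_p\in\U_{d(p)}$.

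\medskip\noindent\emph{The game.}
By \eqref{e:dense}, $E_\emptyset$ is dense in some nonempty open set $O_0$. We describe how II plays the Banach--Mazur game in $O_0$. Along with her moves $O_1,O_2,\dots$ she builds nodes $\emptyset=p_0\s p_1\s\cdots$ of $T$ such that
\[
|p_n|=n,\qquad O_n\s a(p_n),\qquad E_{p_n}\text{ is dense in }O_n.
\]
Suppose that I plays $V\s O_n$. As $E_{p_n}$ meets $V$, there is an immediate successor $p_{n+1}\in T$ of $p_n$ with $d(p_{n+1})\in V$. By \eqref{e:dense}, $E_{p_{n+1}}$ is dense in a nonempty open set $O_{n+1}\s V\cap a(p_{n+1})$. This set is her answer.

If $y\in Z\cap\bigcap_nO_n$, then $f(y)\in f(a(p_n)\cap Z)$ for every $n$. Thus $f(y)=g(\bigcup_np_n)\in A$. By Fact~\ref{f:cat}(i) the set $f^{-1}(A)\cup Z^c$ is comeager in $O_0$, and therefore so is $f^{-1}(A)$.
\end{proof}

Claim~\ref{c:tree} used only continuous maps $g$. Consequently (3) is equivalent to its restriction to continuous maps.

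\subsection{A consistent negative result}

Under the Continuum Hypothesis there is a \emph{Sierpi\'nski set}, that is, an uncountable subset of $2^\omega$ that meets every null set in a countable set. The following example completes the proof of Theorem~\ref{t:levels}.

\begin{ex}
For $\kappa=\aleph_0$, a Sierpi\'nski set $A\s2^\omega$ satisfies $(3)$ but not $(1)$.
\end{ex}

\begin{proof}
The set $A$ is not measurable for the fair coin, so (1) fails.

Let $\sigma$ be two-valued with $S$ countable, and let $g\colon S^\omega\to2^\omega$ be continuous. For each node $p$, the clopen sets $W\s2^\omega$ with $m_{g^{-1}(W)}(p)=1$ form an ultrafilter. They are therefore the clopen neighbourhoods of a point $z_p$. If an open set $V$ contains all the points $z_p$, then $g^{-1}(V^c)$ is negligible.

Cover these countably many points by a null $G_\delta$ set $N$. By Lemma~\ref{l:ideal}, $g^{-1}(N^c)$ is negligible. Since $A\cap N$ is countable, $g^{-1}(A)$ differs from the $F_\sigma$ set $g^{-1}(A\cap N)$ by a negligible set. It is measurable by Theorem~\ref{t:density}.
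\end{proof}

\section{Universally Baire sets and arbitrary strategies}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $A$ be universally Baire, let $\sigma$ be any strategy, and let $g\colon S^\omega\to X$ be Borel. Then $g$ is also Borel for $\tau_\sigma$. By Fact~\ref{f:ub} the set $g^{-1}(A)$ has the property of Baire in $\tau_\sigma$, and by Theorem~\ref{t:density} it is $\sigma$-measurable. This gives all three measurability properties.

Conversely, suppose that $A$ has one of these three properties, for continuous maps only. There are abelian groups of every infinite cardinality, and the map $\Phi$ of Claim~\ref{c:factor} is continuous. So Claims~\ref{c:factor} and \ref{c:tree} show that $A$ is $\kappa$-ultrafilter-Ramsey for every $\kappa$. By Claim~\ref{c:meas-cat} this implies that $A$ is universally Baire.
\end{proof}

The first question that accompanies \cite[Question 14.10]{EP} is already settled by the integers.

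\begin{corollary}
A set that is universally measurable for the fair lotteries on $\mathbb Z$ is universally measurable in the usual sense and Polish-universally Baire. In particular, it has the property of Baire.
\end{corollary}

\begin{proof}
Use $(2)\Rightarrow(1)$ and $(2)\Rightarrow(5)$ of Theorem~\ref{t:levels} with $\kappa=\aleph_0$.
\end{proof}

\section{How many states are needed}\label{s:strength}

In this section we prove Theorem~\ref{t:strength}. Since $\omega_1^\omega$ has density $\aleph_1$, Theorem~\ref{t:levels} shows that (b) implies (c). We will force (b) from (a), and obtain an inner model or a set model of (a) from (c).

\subsection{Collapsing a reflecting cardinal}

\begin{lemma}\label{l:closed}
If $B\s\lambda^\omega$ does not have the property of Baire, then this remains true after countably closed forcing.
\end{lemma}

\begin{proof}
The forcing adds no points to $\lambda^\omega$. By Fact~\ref{f:cat}(ii), and the symmetry between $B$ and $B^c$, it suffices to prove the following: if a condition $r_0$ forces that $B$ is comeager in $[q]$, then $B$ is comeager in $[q]$.

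Let $\dot D_n$ be names that $r_0$ forces to be dense open subsets of $[q]$ whose intersection is contained in $B$. In round $n$ of the Banach--Mazur game, II chooses $r_{n+1}\le r_n$ and a node $t_n$ of length at least $n$, such that $[t_n]$ lies inside the last move of I and $r_{n+1}$ forces $[t_n]\s\dot D_n$. She plays $[t_n]$. A lower bound of the conditions $r_n$ forces that $\bigcup_nt_n\in B$. So this point does belong to $B$, and II wins.
\end{proof}

\begin{claim}
If $\kappa$ is $\Sigma_2$-reflecting and $H\s\Col(\omega_1,{<}\kappa)$ is generic, then \textup{(b)} holds in $V[H]$.
\end{claim}

\begin{proof}
Every nonempty Polish space is the image of $\omega^\omega$ under a continuous map that has a Borel right inverse \cite[7.9, 15.2]{Ke}. By Fact~\ref{f:ub} it is thus enough to consider subsets of $\omega^\omega$.

Let $A\s\omega^\omega$ be $\{\omega_1^\omega\}$-universally Baire in $V[H]$. It is also $\{\omega^\omega\}$-universally Baire there. This follows from the Kuratowski--Ulam theorem \cite[Chapter 15]{Ox}, since $\omega_1^\omega$ is homeomorphic to $\omega_1^\omega\times\omega^\omega$.

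No reals are added and the forcing is $\kappa$-cc, so $A\in V'=V[H|\alpha]$ for some $\alpha<\kappa$. In $V'$ the cardinal $\kappa$ is still $\Sigma_2$-reflecting, and $V[H]$ is a countably closed forcing extension of $V'$.

Suppose that $A$ is not universally Baire in $V'$. Then there are an infinite cardinal $\lambda$ and a continuous $f\colon\lambda^\omega\to\omega^\omega$ such that $f^{-1}(A)$ does not have the property of Baire. This is a $\Sigma_2$ statement about $A$, so we may take $\lambda<\kappa$. By Lemma~\ref{l:closed}, $f^{-1}(A)$ lacks the property of Baire in $V[H]$ too. But $|\lambda|\le\aleph_1$ in $V[H]$, a contradiction.

So $A$ is universally Baire in $V'$. Given a forcing $\mathbb Q\in V[H]$, apply the tree characterization of Fact~\ref{f:ub} in $V'$ to the rest of the collapse followed by a name for $\mathbb Q$. The two trees still project to $A$ and to its complement in $V[H]$, and $\mathbb Q$ forces that their projections cover $\omega^\omega$. Hence $A$ is universally Baire in $V[H]$.
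\end{proof}

\subsection{Sets of countable ordinals}

For $E\s\omega_1$ let $A_E\s2^{\omega\times\omega}$ be the set of well-founded relations on $\omega$ whose height belongs to $E$.

Below, $\chi$ is a sufficiently large regular cardinal and $M$ ranges over countable elementary submodels of $H_\chi$. The image of $z\in M$ under the transitive collapse is denoted by $\bar z$. Thus $\bar\gamma=\otp(M\cap\gamma)$ for ordinals $\gamma\in M$.

We say that $E$ is \emph{decided at $\gamma$} if the set $\{x\in[\gamma]^{\le\omega} : \otp(x)\in E\}$ contains a club or is disjoint from a club. In the first case we write $\gamma\in E^*$. Equivalently, $E$ is decided at $\gamma$ if the truth value of $\bar\gamma\in E$ is the same for all $M$ containing $\gamma$ and some fixed parameter. If $E$ is decided at $\gamma$ and $E,\gamma\in M$, then
\begin{equation}\label{e:star}
\bar\gamma\in E\iff\gamma\in E^*.
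\end{equation}
Every $E$ is decided at every countable ordinal.

\begin{lemma}\label{l:ord}
Let $E\s\omega_1$ and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[\textup{(i)}] If $A_E$ is universally Baire, then $E$ is decided at every ordinal.
\item[\textup{(ii)}] If $E$ is decided at every $\gamma<\kappa^+$, then $A_E$ is universally measurable for strategies with at most $\kappa$ states.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be uncountable. For $y\in\gamma^\omega$ put $h(y)=\{(m,n) : y(m)<y(n)\}$. The map $h$ is continuous, and $h(y)$ is well-founded of height $\otp(\operatorname{ran}y)$. There are a node $p$ and dense open sets $D_n\s[p]$ such that $\bigcap_nD_n$ is contained in $h^{-1}(A_E)$ or is disjoint from it.

Let $M$ contain these objects. Extend $p$ by alternately entering the sets $D_n$, using extensions that lie in $M$, and appending the elements of $M\cap\gamma$. This produces $y\in\bigcap_nD_n$ with range $M\cap\gamma$. So the truth value of $\bar\gamma\in E$ does not depend on $M$.

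(ii) By Theorem~\ref{t:density} and Fact~\ref{f:cat}(iii), a Borel map on $S^\omega$ is $\tau_\sigma$-continuous on a dense $\sigma$-open set. It therefore suffices to show that $h^{-1}(A_E)$ has the property of Baire whenever $Y$ has cellularity at most $\kappa$ and $h\colon Y\to2^{\omega\times\omega}$ is continuous.

Let $\mathbb P$ be the poset of nonempty open subsets of $Y$. It is $\kappa^+$-cc, so it preserves $\kappa^+$. Let $\dot w$ name the relation that consists of those $(m,n)$ for which some member $O$ of the generic filter satisfies $(m,n)\in h(y)$ for all $y\in O$. Every condition has an extension $O_0$ that either forces $\dot w$ to be ill-founded, or forces it to have height $\gamma$ for a specific $\gamma<\kappa^+$.

In the Banach--Mazur game in $O_0$, player II builds an increasing sequence of countable elementary submodels. They contain all the objects above and the moves made so far. By bookkeeping she arranges that every dense open subset of $\mathbb P$ in their union $M$ contains one of her moves. The moves then generate a filter $F$ on $\mathbb P\cap M$ that is generic over $M$.

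For every $y$ in the intersection of the moves, $h(y)$ is the value of the collapsed name in the generic extension of the collapse of $M$ by the image of $F$. By absoluteness, $h(y)$ is ill-founded in the first case and has height $\bar\gamma$ in the second. By \eqref{e:star}, whether $h(y)\in A_E$ does not depend on the play. So $h^{-1}(A_E)$ is meager or comeager in $O_0$, and Fact~\ref{f:cat}(ii) applies.
\end{proof}

A stationary and costationary $E\s\omega_1$ is not decided at $\omega_1$. For such an $E$, Lemma~\ref{l:ord} with $\kappa=\aleph_0$ shows that $A_E$ witnesses the first assertion of Theorem~\ref{t:strength}.

\subsection{The lower bound}

In this subsection $\omega_1$ and $\omega_2$ are those of $V$. If $\omega_1$ is Mahlo in $L$, then $L_\gamma\prec L_{\omega_1}$ for some $\gamma<\omega_1$ that is inaccessible in $L$. In that case $L_{\omega_1}$ is a model of $ZFC$ with a $\Sigma_2$-reflecting cardinal. The following claim therefore finishes the proof of Theorem~\ref{t:strength}.

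\begin{claim}
If \textup{(c)} holds and $\omega_1$ is not Mahlo in $L$, then $\omega_2$ is $\Sigma_2$-reflecting in $L$.
\end{claim}

\begin{proof}
We prove the following statement.
\begin{quote}
$(*)$ Let $a<\omega_2$, and let $\Theta\ge\omega_2$ be a cardinal of $V$ with $L_\Theta\models\psi(a)$. Then there is a cardinal $\xi$ of $L$ such that $a<\xi<\omega_2$ and $L_\xi\models\psi(a)$.
\end{quote}
This suffices. Taking $\psi$ trivial, we see that $\omega_2$ is a limit cardinal of $L$, hence inaccessible in $L$. Every element of $L_{\omega_2}$ has a position $a<\omega_2$ in the order $<_L$. A $\Sigma_2$ statement about this element that holds in $L$ also holds in $L_\Theta$ for large $\Theta$. By $(*)$ it holds in $L_\xi$ for some uncountable $L$-cardinal $\xi<\omega_2$. Since $L_\xi\prec_{\Sigma_1}L_{\omega_2}\prec_{\Sigma_1}L$, we conclude that $L_{\omega_2}\prec_{\Sigma_2}L$.

Suppose that $(*)$ fails for $\psi$, $a$ and $\Theta$. We construct a set $E\s\omega_1$ that is decided at every ordinal below $\omega_2$, but not at every ordinal. By Lemma~\ref{l:ord} this contradicts (c).

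\medskip\noindent\emph{The intervals.}
There is a club $C_0\s\omega_1$ of limit ordinals that are singular in $L$. For $\delta\in C_0$ let $\beta(\delta)$ be the least $\beta$ such that $L_\beta$ contains a cofinal map from a smaller ordinal into $\delta$. By condensation, $\beta(\delta)$ is less than the first $L$-cardinal above $\delta$. So the open interval $I_\delta=(\delta,\beta(\delta))$ is countable and contains no $L$-cardinal.

Let $C\s C_0$ be the club of closure points of $\beta$. The intervals $I_\delta$, $\delta\in C$, are disjoint from each other and from $C$. Fix a surjection $e\colon\omega_1\to a+1$ and put $a_\delta=\otp(e[\delta]\cap a)$.

Let $M$ contain $C$, $a$ and $e$, and let $\delta=M\cap\omega_1$. Then $\delta\in C$ and $\bar a=a_\delta$. The ordinal $\delta$ is regular in the collapse of $M$, whose constructible universe is an initial segment of $L$. Hence $\beta(\delta)$ exceeds all ordinals of the collapse, and
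\begin{equation}\label{e:window}
\bar\xi\in I_\delta\quad\text{for every ordinal $\xi\in M$ with $\xi>\omega_1$.}
\end{equation}

\noindent\emph{The set $E$.}
If $\xi$ is not an $L$-cardinal, let $c_\xi$ be the $<_L$-least surjection from a smaller ordinal onto $\xi$. Let $\langle\cdot,\cdot,\cdot\rangle$ be G\"odel's coding of triples of ordinals. It commutes with the collapse, and it maps $\lambda^3$ onto $\lambda$ for every infinite cardinal $\lambda$. Let $E$ consist of the ordinals $\langle\xi,i,\eta\rangle$ such that, for some $\delta\in C$,
\[
\xi\in I_\delta,\qquad a_\delta<\xi,\qquad L_\xi\models\psi(a_\delta),\qquad c_\xi(i)=\eta.
\]

Let $\gamma=\langle\xi,i,\eta\rangle<\omega_2$, and let $M$ contain $\gamma$, $C$, $a$ and $e$. We check that the truth value of $\bar\gamma\in E$ does not depend on $M$. If $i\ge\xi$ or $\eta\ge\xi$, then $\bar\gamma\notin E$. So assume that $i,\eta<\xi$.
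\begin{itemize}
\item If $\xi<\omega_1$, then $\bar\gamma=\gamma$.
\item If $\xi=\omega_1$, then $\bar\xi\in C$, so $\bar\gamma\notin E$.
\item If $\xi>\omega_1$ and the statement ``$a<\xi$ and $L_\xi\models\psi(a)$'' is false, then $\bar\gamma\notin E$ by \eqref{e:window} and elementarity.
\item If $\xi>\omega_1$ and that statement is true, then $\xi$ is not an $L$-cardinal, because $(*)$ fails. So $c_\xi\in M$, and its collapse is $c_{\bar\xi}$. By \eqref{e:window}, $\bar\gamma\in E$ if and only if $c_\xi(i)=\eta$.
\end{itemize}
Thus $E$ is decided at every ordinal below $\omega_2$.

Suppose that $E$ is decided at every ordinal, and put
\[
c=\{(i,\eta)\in\Theta\times\Theta : \langle\Theta,i,\eta\rangle\in E^*\}.
\]
Take $M$ containing $c$, $\Theta$, $E$, $C$, $a$ and $e$, and let $\delta=M\cap\omega_1$. By \eqref{e:window} and elementarity we have $\bar\Theta\in I_\delta$, $a_\delta<\bar\Theta$ and $L_{\bar\Theta}\models\psi(a_\delta)$. Now \eqref{e:star} gives $\bar c=c_{\bar\Theta}$. So $\bar c$ is a surjection from a smaller ordinal onto $\bar\Theta$. By elementarity, $c$ is a surjection from a smaller ordinal onto $\Theta$. This is impossible, since $\Theta$ is a cardinal of $V$.
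\end{proof}

\section{Concluding remarks}

Theorem~\ref{t:main} turns the theory of universally Baire sets into a theory of measurability. For example, every $\mathbf\Sigma^1_2$ set of reals is universally measurable for all fair lotteries if and only if every set has a sharp. If there are two Woodin cardinals, then every set of reals that is universally measurable for all fair lotteries is determined. Both statements follow from the corresponding results on universally Baire sets in \cite{FMW}.

The separability of $X$ was used only to handle Borel maps. If $f$ is continuous, we can take $Z=Y$ in Claim~\ref{c:meas-cat}. So the version of Theorem~\ref{t:main} with continuous maps holds, with the same proof, for subsets of every completely metrizable space. This is a partial answer to \cite[Question 14.11]{EP}, which asks about more general underlying spaces.

In contrast with Theorem~\ref{t:strength}, no large cardinal is needed to make $\aleph_2$ states suffice. Assume the Continuum Hypothesis. Choose $\theta\ge\omega_2$ such that every subset of $\omega^\omega$ that is not universally Baire fails to be $\{\lambda^\omega\}$-universally Baire for some $\lambda\le\theta$. The forcing $\Col(\omega_2,\theta)$ adds no subsets of $\omega^\omega$. Universally Baire sets remain universally Baire, by the tree characterization. By Lemma~\ref{l:closed} and Theorem~\ref{t:levels}, every other set fails to be universally measurable for some strategy with at most $\aleph_2$ states.

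\section{Open problems}\label{s:open}

Our model for statements (b) and (c) satisfies the Continuum Hypothesis.

\begin{question}
Is statement \textup{(b)} or \textup{(c)} of Theorem~\ref{t:strength} consistent with $2^{\aleph_0}>\aleph_2$?
\end{question}

The two frames of Theorem~\ref{t:levels} agree when $\kappa^{\aleph_0}=\kappa$, and they can differ when $\kappa=\aleph_0$.

\begin{question}
Can the two frames of Theorem~\ref{t:levels} coincide for $\kappa=\aleph_0$? Can they differ for $\kappa=\aleph_\omega$?
\end{question}

Finally, the proof of Claim~\ref{c:meas-cat} relies on a complete metric on the underlying space.

\begin{question}
Is there a measure theoretic characterization of the universally Baire subsets of a compact Hausdorff space?
\end{question}

\end{document}
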